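\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{maintheorem}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}
  {\endinnerthm}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=24pt,itemsep=0pt,topsep=2pt}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\half}{\tfrac12}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Lifting and counting Y-friezes of Dynkin type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Every Y-frieze of type $A$ is known to come from a frieze. We prove the same for every tree of finite or affine type, and we show that it fails for general trees. We then count the Y-friezes of every Dynkin type and determine the Dynkin types in which they all come from friezes.
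\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $\Gamma$ be a finite tree, and consider arrays of positive integers with one row for each vertex, in which the rows of adjacent vertices are staggered. Such an array is a \emph{frieze} of type $\Gamma$ if it satisfies
\begin{equation}\label{eq:x}
x_i(t-\half)\,x_i(t+\half)=1+\prod_{j\sim i}x_j(t),
\end{equation}
and it is a \emph{Y-frieze} of type $\Gamma$ if it satisfies
\begin{equation}\label{eq:y}
y_i(t-\half)\,y_i(t+\half)=\prod_{j\sim i}\bigl(1+y_j(t)\bigr).
\end{equation}
For the path $A_n$ these are the diamond rules $EW=1+NS$ and $EW=(1+N)(1+S)$.

Conway and Coxeter \cite{CC} identified the friezes of type $A_n$ with the triangulations of an $(n+3)$-gon. Friezes of other types were defined in \cite{ARS}, and those of Dynkin type have now all been counted \cite{FP,BFGST,Zh}. Y-friezes are due to de Saint Germain \cite{dSG1,dSG2}, who showed that there is a map
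\[
p_\Gamma\colon\{\text{friezes of type }\Gamma\}\longrightarrow\{\text{Y-friezes of type }\Gamma\},
\qquad p_\Gamma(x)_i(t)=\prod_{j\sim i}x_j(t).
\]
He proved that each Dynkin type has finitely many Y-friezes, counted them in rank two, and raised the problems of counting them in general and of deciding when $p_\Gamma$ is surjective. His conjecture for type $A$ was proved by Short and Zabolotskii \cite{SZ} and, independently, by Tsang and Wilson \cite{TW}. We summarise their results as follows; the formula is from \cite{TW}. Throughout, a binomial coefficient whose upper entry is not an integer is zero.

\begin{maintheorem}{A}\label{thm:A}
In type $A_n$, the map $p_\Gamma$ is surjective and each fibre has at most two elements. The two-element fibres correspond bijectively to the dissections of the $(n+3)$-gon into quadrilaterals or into hexagons: the two triangulations are obtained by joining up either the odd or the even vertices within every face. The number of Y-friezes is
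\[
\frac1{n+2}\left[\binom{2n+2}{n+1}-\binom{3(n+1)/2}{n+1}-\binom{5(n+1)/4}{n+1}\right].
\]
\end{maintheorem}

Our first result extends the surjectivity to trees with branch points. We write $T_{a,b,c}$ for the tree formed by three paths, with $a,b,c\geq2$ vertices, that share an end vertex.

\begin{maintheorem}{B}\label{thm:B}
The map $p_\Gamma$ is surjective for every tree of finite or affine type, that is, for
\[
A_n,\quad D_n,\quad E_6,\quad E_7,\quad E_8,\quad \widetilde D_n,\quad \widetilde E_6,\quad \widetilde E_7,\quad \widetilde E_8.
\]
It is also surjective for $T_{a,b,c}$ whenever
\begin{equation}\label{eq:abc}
\frac1{\lceil a/2\rceil}+\frac1{\lceil b/2\rceil}+\frac1{\lceil c/2\rceil}>1.
\end{equation}
It is not surjective for the star with eight leaves.
\end{maintheorem}

The proof of Theorem~\ref{thm:B} is self-contained. As in \cite{SZ}, we begin with a rational solution and rescale it. The argument there divides by one row at a time and uses the periodicity of friezes. Division stalls at a branch point, and there is no periodicity outside finite type, so we work instead with valuations, one prime at a time. We do not determine all the trees for which $p_\Gamma$ is surjective.

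Our second result solves the enumeration problem, including the types that are not simply laced.

\begin{maintheorem}{C}\label{thm:C}
The number of Y-friezes of each remaining Dynkin type is as follows.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{ll}
B_n\ (n\geq3) & \dbinom{2n+1}{n}-\dbinom{(3n+1)/2}{n}-\dbinom{(5n+1)/4}{n}\\
C_n\ (n\geq2\text{ even}) & \dbinom{2n}{n}+\dbinom{3n/2}{n}+\dbinom{\lfloor 5n/4\rfloor}{n}\\
C_n\ (n\geq3\text{ odd}) & \dbinom{2n}{n}-\dbinom{(3n-1)/2}{n}\\
D_n\ (n\geq4) & \dbinom{2n-1}{n-1}-\dbinom{3n/2-1}{n-1}-\dbinom{5n/4-1}{n-1}\\
E_6,\ E_7,\ E_8 & 868,\quad 3945,\quad 26952\\
F_4,\ G_2 & 112,\quad 21
\end{array}
\]
Among the Dynkin types that are not simply laced, $p_\Gamma$ is surjective precisely for $B_3$, $F_4$, and $C_n$ with $n$ odd. It is bijective for $E_6$, $E_8$, and $F_4$.
\end{maintheorem}

The values for $C_2$ and $G_2$ belong to the rank two case treated in \cite{dSG1}. The values for $E_6$, $E_7$, $E_8$, and $F_4$ use the known numbers of friezes of these types, which are $868$, $4400$, $26952$, and $112$. The first and last are from \cite[Appendix~B]{BFGST}, and the other two are from Zhang's computer-assisted enumeration \cite{Zh}. We use no further machine computation.

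Section~\ref{sec:defs} fixes the definitions and Section~\ref{sec:proof} proves Theorem~\ref{thm:B}. We count the fibres of $p_\Gamma$ in types $D$ and $E$ in Section~\ref{sec:fibres}, and we complete the proof of Theorem~\ref{thm:C} by folding in Section~\ref{sec:fold}.

\section{Friezes and Y-friezes on trees}
\label{sec:defs}

Let $\Gamma$ be a finite tree with at least two vertices (type $A_1$ is trivial), and let $I$ and $J$ be the two classes of its bipartition.

\begin{definition}
A \emph{frieze} of type $\Gamma$ is a family of positive integers $x_i(t)$ satisfying \eqref{eq:x}, where $t\in\Z$ for $i\in I$ and $t\in\Z+\half$ for $i\in J$. A \emph{Y-frieze} of type $\Gamma$ is a family of positive integers $y_i(t)$ satisfying \eqref{eq:y}, where $t\in\Z+\half$ for $i\in I$ and $t\in\Z$ for $i\in J$.

Friezes and Y-friezes of types $B_n$, $C_n$, $F_4$, and $G_2$ are those of types $D_{n+1}$, $A_{2n-1}$, $E_6$, and $D_4$ that are invariant under a diagram automorphism of order $2$, $2$, $2$, and $3$, respectively.
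\end{definition}

After identifying equal rows and shifting the indices within each row, these become the definitions by Cartan matrices in \cite{dSG1}. Our labelling of $B_n$ and $C_n$ is that of \cite{FP}.

Given a Y-frieze $y$, an array $x$ of positive integers is a frieze with $p_\Gamma(x)=y$ if and only if
\begin{equation}\label{eq:lift}
x_i(t)\,x_i(t+1)=1+y_i(t+\half)\qquad\text{and}\qquad y_j(t)=\prod_{i\sim j}x_i(t)
\end{equation}
for all vertices $i$ and $j$. It follows that two friezes $x$ and $x'$ have the same image if and only if they are related by a \emph{rescaling}
\begin{equation}\label{eq:rescale}
x_i'(t)=\lambda_i^{(-1)^{\lfloor t\rfloor}}x_i(t),\qquad\text{where }\lambda_i\in\mathbb{Q}_{>0}\text{ and }\prod_{i\sim j}\lambda_i=1\text{ for every }j.
\end{equation}

\begin{example}
There is a Y-frieze of type $D_4$ with $8$ throughout the central row and $3$ throughout the leaf rows. In a frieze above it, the central row is constantly $3$ and the leaf rows alternate between $a_i$ and $4/a_i$, where $a_1a_2a_3=8$. The solutions are $(2,2,2)$ and the permutations of $(1,2,4)$, so this fibre has seven elements.
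\end{example}

\section{Proof of surjectivity}
\label{sec:proof}

We fix a Y-frieze $y$ of type $\Gamma$. For a sequence $f$, we write $f^\pm(t)=f(t\pm1)$.

\subsection{Reduction to valuations}

The equations \eqref{eq:lift} with $i\in I$ and $j\in J$ involve only the rows of $x$ indexed by $I$, and the remaining equations involve only the other rows. Translation by $\half$ interchanges $I$ and $J$. It is therefore enough to solve \eqref{eq:lift} for $i\in I$ and $j\in J$, provided that we allow either class to be called $I$.

Attach a new vertex, called a \emph{ghost}, to each leaf in $J$. Add the ghosts to $I$, and put $y_i=0$ for each ghost $i$. Then \eqref{eq:y} still holds at every $j\in J$. A \emph{half-lift} is a solution $(x_i)_{i\in I}$ of \eqref{eq:lift} in positive rationals, for $i\in I$ and $j\in J$. A ghost row satisfies $x_ix_i^+=1$. In an integral half-lift, then, the ghost rows equal $1$, and the other rows solve our problem.

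Half-lifts exist. Root the tree at a vertex of $I$, choose any solution of the first equation in \eqref{eq:lift} for that vertex, and work outwards. At $j\in J$, choose such solutions for all children of $j$ but one, and define the last row by the second equation. That row satisfies the first equation because of \eqref{eq:y} at $j$. Rescaling a half-lift, with $\prod_{i\sim j}\lambda_i=1$ for $j\in J$, gives another half-lift.

Suppose that for each prime $\ell$ there is a half-lift $x^{(\ell)}$ whose entries have nonnegative $\ell$-adic valuation. Since the equations \eqref{eq:lift} are multiplicative,
\[
x_i(t)=\prod_\ell \ell^{\,v_\ell(x_i^{(\ell)}(t))}
\]
is an integral half-lift. The product is finite because it involves only primes dividing $1+y_i(t+\half)$.

We may therefore fix a prime $\ell$, with valuation $v$, and a half-lift $x$. Let $\nu_i=v(x_i)$. Our task is to make every $\nu_i$ nonnegative by rescaling. We have
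\begin{equation}\label{eq:pos}
\nu_i+\nu_i^+\geq0\quad(i\in I)\qquad\text{and}\qquad \sum_{i\sim j}\nu_i=v(y_j)\geq0\quad(j\in J).
\end{equation}
Call a list of integers \emph{balanced} if its minimum occurs at least twice. Deleting one term from a balanced list does not change the minimum. The next lemma is a local form of the divisibility argument in \cite[Section~3.1]{SZ}.

\begin{lemma}\label{lem:bal}
For $i\in I$ and $t\in\Z$, the list
\[
\nu_i(t-1),\qquad \nu_i(t+1),\qquad v(y_j(t))-\nu_i(t)\quad(j\sim i)
\]
is balanced. We call it the list at $i$.
\end{lemma}
\begin{proof}
For a ghost, the first two terms equal $-\nu_i(t)$ and the third is no smaller. Otherwise let $w_\pm=x_i(t)x_i(t\pm1)$, which are integers. Equation \eqref{eq:y} reads
\[
(w_--1)(w_+-1)=\prod_{j\sim i}(1+y_j(t)).
\]
Expand both sides and cancel the constant terms. If one of the integers $w_\pm$, $y_j(t)$ had smaller valuation than all the others, then it would be the only term of least valuation in this equation, which is impossible.
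\end{proof}

\subsection{Chains}

\begin{definition}
Integer sequences $\xi_0,\dots,\xi_r$ form a \emph{chain} of length $r\geq0$ attached to a sequence $\xi_{-1}$ if the following hold at every time.
\begin{enumerate}[label=(\alph*)]
\item $\xi_k+\xi_k^+\geq0$ and $\xi_{k-1}+\xi_k\geq0$, for $0\leq k\leq r$.
\item The list $\xi_k^-,\xi_k^+,\xi_{k-1},\xi_{k+1}$ is balanced, for $0\leq k<r$.
\item $\min(\xi_r^-,\xi_{r-1})=\min(\xi_r^+,\xi_{r-1})$.
\end{enumerate}
The \emph{minimum} of the chain is the sequence $m(t)=\min_{0\leq k\leq r}\xi_k(t+k)$.
\end{definition}

Suppose that $j_0,i_0,j_1,\dots,j_r,i_r$ is a path in the enlarged tree that ends at a leaf $i_r\in I$ and whose interior vertices have degree two. By \eqref{eq:pos} and Lemma~\ref{lem:bal}, the rows $\nu_{i_0},\dots,\nu_{i_r}$ form a chain attached to $v(y_{j_0})-\nu_{i_0}$. A rescaling adds $(-1)^{t+k}\kappa$ to $\xi_k(t)$, for some integer $\kappa$, and so it adds $(-1)^t\kappa$ to $m(t)$.

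\begin{lemma}\label{lem:chain}
The minimum of a chain has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $m+m^+\geq0$ and $m+\xi_{-1}\geq0$.
\item $\min(m^-,\xi_{-1})=\min(m^+,\xi_{-1})$.
\item If $\xi_0(t),\xi_0(t+2),\dots,\xi_0(t+2r)$ and $\xi_{-1}(t+1),\xi_{-1}(t+3),\dots,\xi_{-1}(t+2r-1)$ all exceed $\mu$, then $m(t)>\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove (i) and (ii) by induction on $r$. For $r=0$ they are (a) and (c). Let $r>0$, and let $q$ be the minimum of the chain $\xi_1,\dots,\xi_r$, which is attached to $\xi_0$. By (ii) for $q$,
\[
m=\min(\xi_0,q^+)=\min(\xi_0,q^-),\qquad\text{so}\qquad m^\pm=\min(\xi_0^\pm,q).
\]
Thus $m+m^+$ is the least of $\xi_0+\xi_0^+$, $\xi_0+q$, $q^++\xi_0^+$, and $q^++q$. These are nonnegative, by (a) and by (i) for $q$. Since $q\leq\xi_1$, property (b) with $k=0$ gives (ii). It also gives
\[
\xi_{-1}\geq\min(\xi_0^-,\xi_0^+,\xi_1)\geq\min(m^-,m^+)\geq-m.
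\]

For (iii), property (b) gives $\xi_{k+1}\geq\min(\xi_k^-,\xi_k^+,\xi_{k-1})$. By induction on $k$, we obtain $\xi_k(s)>\mu$ for $s=t+k,\,t+k+2,\dots,\,t+2r-k$ and $0\leq k\leq r$.
\end{proof}

\subsection{Trees with at most one branch point}

There are two cases, according to the class of the branch point.

\begin{lemma}\label{lem:I}
Let $c\in I$. Suppose that the list at $c$ consists of $\nu_c^-$, $\nu_c^+$, and the first members $\xi_{\alpha,0}$ of at most three chains attached to $\nu_c$. Then some rescaling makes $\nu_c$ and all members of these chains nonnegative.
\end{lemma}
\begin{proof}
Let $m_\alpha$ be the minimum of chain $\alpha$, and let
\[
M(t)=\min\bigl(\nu_c(t+1),\ \min_\alpha m_\alpha(t)\bigr).
\]
Since $m_\alpha\leq\xi_{\alpha,0}$ and the list at $c$ is balanced, we can replace $\nu_c(t+1)$ here by $\nu_c(t-1)$. By Lemma~\ref{lem:chain}(ii), we can instead replace every $m_\alpha(t)$ by $m_\alpha(t+2)$. Hence $M(t+2)=M(t)$. A rescaling adds $(-1)^t\kappa$ to $M(t)$, where $\kappa$ is any integer we choose, so we are done if $M(0)+M(1)\geq0$.

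Suppose that $M(0)+M(1)<0$. By \eqref{eq:pos} and Lemma~\ref{lem:chain}(i) we have $M(t+1)\geq-\nu_c(t+1)$. Therefore $\nu_c(t+1)>M(t)$ for all $t$. It follows that the set $P_t=\{\alpha: m_\alpha(t)=M(t)\}$ is nonempty and, by Lemma~\ref{lem:chain}(ii), that it depends only on the parity of $t$. The sets $P_0$ and $P_1$ are disjoint, by Lemma~\ref{lem:chain}(i). As there are at most three chains, one of these sets is a singleton, say $P_0=\{\alpha\}$.

For even $t$, every term other than $\xi_{\alpha,0}(t)$ in the list at $c$ exceeds $M(0)$. The list is balanced, so $\xi_{\alpha,0}(t)$ exceeds $M(0)$ too. Lemma~\ref{lem:chain}(iii) now gives $m_\alpha(0)>M(0)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:J}
Suppose that the only branch point of $\Gamma$ is $c\in J$, and that the $N$ branches at $c$ give chains of lengths $r_1,\dots,r_N$. If
\[
\sum_\alpha\frac1{r_\alpha+1}>N-2,
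\]
then some rescaling makes every $\nu_i$ nonnegative.
\end{lemma}
\begin{proof}
Chain $\alpha$, with minimum $m_\alpha$, is attached to $h_\alpha=\sum_{\beta\neq\alpha}\xi_{\beta,0}$, and $h_\alpha\geq\sum_{\beta\neq\alpha}m_\beta$. We claim that $\sum_\alpha m_\alpha(t)\geq0$ for all $t$.

Suppose that this fails, say at $t=0$, and let $\mu_\alpha=m_\alpha(0)$. By Lemma~\ref{lem:chain}(i),
\[
h_\alpha(1)\geq\sum_{\beta\neq\alpha}m_\beta(1)\geq-\sum_{\beta\neq\alpha}\mu_\beta>\mu_\alpha,
\]
so $m_\alpha(2)=\mu_\alpha$ by Lemma~\ref{lem:chain}(ii). Repeating this, we find that $m_\alpha(t)=\mu_\alpha$ and $h_\alpha(t+1)>\mu_\alpha$ for all even $t\geq0$. Say that $\alpha$ is \emph{tight} at such a time $t$ if $\xi_{\alpha,0}(t)=\mu_\alpha$. By Lemma~\ref{lem:chain}(iii), $\alpha$ is tight at least once in any $r_\alpha+1$ consecutive even times. On the other hand, if every $\beta\neq\alpha$ were tight at $t$, then $m_\alpha(t)+h_\alpha(t)=\sum_\beta\mu_\beta<0$, contrary to Lemma~\ref{lem:chain}(i). Thus at most $N-2$ chains are tight at each time. Averaging over $t$ gives $\sum_\alpha1/(r_\alpha+1)\leq N-2$, and this contradiction proves the claim.

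The intervals $[-m_\alpha(0),m_\alpha(1)]$ are nonempty, and by the claim they contain integers $\kappa_\alpha$ with sum zero. Rescale chain $\alpha$ by adding $(-1)^t\kappa_\alpha$ to $m_\alpha(t)$. Then all $m_\alpha(0)$ and $m_\alpha(1)$ are nonnegative. Since $m_\alpha^\pm\geq\min(m_\alpha^\mp,\sum_{\beta\neq\alpha}m_\beta)$, induction in both directions gives $m_\alpha\geq0$ at all times.
\end{proof}

For a path, we apply Lemma~\ref{lem:I} at any vertex of $I$. For $T_{a,b,c}$, we apply Lemma~\ref{lem:I} if the branch point is in $I$. If it is in $J$, then the numbers $r_\alpha+1$ are $\lceil a/2\rceil$, $\lceil b/2\rceil$, and $\lceil c/2\rceil$, so Lemma~\ref{lem:J} applies under \eqref{eq:abc}. This condition holds for $D_n=T_{2,2,n-2}$, $E_n=T_{2,3,n-3}$, $\widetilde E_6=T_{3,3,3}$, $\widetilde E_7=T_{2,4,4}$, and $\widetilde E_8=T_{2,3,6}$.

\subsection{Affine type $D$}

The tree $\widetilde D_n$ consists of a \emph{spine} $c_0,\dots,c_k$, where $k=n-4\geq0$, with two leaves attached to $c_0$ and two more attached to $c_k$. If $k=0$ and $c_0\in J$, then Lemma~\ref{lem:J} applies. Two cases remain.

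\paragraph{Case 1: $k\geq1$ and an end of the spine lies in $J$.}
Let $b,d\in I$ be the leaves at such an end, let $a$ be its third neighbour, and put $h=\nu_b+\nu_d$. Then $h+h^+\geq0$ and $\nu_a+h\geq0$. Lemma~\ref{lem:bal} gives
\begin{equation}\label{eq:fork}
\nu_b^\pm\geq\min(\nu_b^\mp,\nu_a+\nu_d),\qquad \nu_d^\pm\geq\min(\nu_d^\mp,\nu_a+\nu_b).
\end{equation}
Adding these and using \eqref{eq:pos}, we obtain $h^\pm\geq\min(h^\mp,\nu_a)$. Hence $h$ satisfies (a) and (c), and it can serve as the last member of a chain that runs along the spine.

Replace the two leaf rows by their sum at each end that lies in $J$. Apply Lemma~\ref{lem:I} at the other end if that end is in $I$, and otherwise at any spine vertex in $I$. This makes the spine rows, the ghost rows, and the sums $h$ nonnegative. Now
\[
\max(-\nu_b(0),-\nu_d(1))\leq\min(\nu_b(1),\nu_d(0)),
\]
so we can rescale rows $b$ and $d$ by reciprocal factors to make both nonnegative at times $0$ and $1$. By \eqref{eq:fork}, they are then nonnegative at all times.

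\paragraph{Case 2: both ends of the spine lie in $I$.}
Here $k=2r$. Write $x_i$ for the row of $c_{2i}$, and $\nu_i$ for its valuation. The four ghost rows have valuations $(-1)^te_\alpha$, with $\alpha=1,2$ at $c_0$ and $\alpha=3,4$ at $c_k$. If $r=0$, we number them so that $e_1\leq e_2\leq e_3\leq e_4$.

We first show that $e_1=e_2$. Suppose that $e_1<e_2$. By \eqref{eq:pos}, we have $\nu_0\geq e_2$ at odd times and $\nu_0\geq-e_1$ at even times. If $r=0$, the list at $c_0$ is then unbalanced at time $0$. If $r>0$, that list forces $\nu_1(0)=e_1$ and $\nu_1(1)=-e_2$, contrary to \eqref{eq:pos}. Hence $e_1=e_2$, and likewise $e_3=e_4$.

Rescale so that $e_1=e_2=0$. Then $\nu_0\geq0$, and Lemma~\ref{lem:bal} shows in turn that $\nu_1,\dots,\nu_r\geq0$. If $e_3=0$ we are done, so suppose that $e_3\neq0$. The same argument shows that the rows $x_0,\dots,x_r$ are also $\ell$-integral after the rescaling that makes $e_3=e_4=0$. Translating $t$ by $1$ if necessary, we can assume that this rescaling multiplies $x_i(t)$ by $\pi^{(-1)^{i+t}}$, where $\pi=\ell^{|e_3|}$. Consequently, the numbers
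\[
u_i(t)=\begin{cases}x_i(t)&\text{if $i+t$ is even,}\\ x_i(t)/\pi&\text{if $i+t$ is odd}\end{cases}
\]
lie in $R=\Z_{(\ell)}$. We have $x_ix_i^+=\pi u_iu_i^+$ and $x_ix_{i+1}=\pi u_iu_{i+1}$. The leaf rows of $y$ are $\gamma_1u_0$, $\gamma_2u_0$, $\gamma_3u_r$, and $\gamma_4u_r$, where each sequence $\gamma_\alpha$ has period two. Here $\gamma_1$ and $\gamma_2$ are units of $R$ when $t$ is even, $\gamma_3$ and $\gamma_4$ are units when $r+t$ is odd, and each lies in $\pi R$ at the other times.

Substitute these expressions into \eqref{eq:y} at $c_{2i}$, subtract $1$, and divide by $u_i$ or by $\pi u_i$. We obtain
\begin{align*}
\gamma_1+\gamma_2+\gamma_1\gamma_2u_0&=\pi F &&\text{for $t$ even,}\\
u_{i+1}+u_{i-1}+u_i^-+u_i^+&=\pi F_i &&\text{for $0\leq i<r$ and $i+t$ odd,}
\end{align*}
where $u_{-1}$ stands for $(\gamma_1+\gamma_2)/\pi$. Here $F$ and $F_i$ are fixed polynomials over $R$ in the values of $u_0,\dots,u_r$ at times $t-1$, $t$, and $t+1$.

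Let $\mathfrak d$ be the ideal of $R$ generated by all the differences $u_i(t+2)-u_i(t)$. Subtract the equations at time $t$ from those at time $t+2$. By induction on $i$, we get $u_i(t+2)-u_i(t)\in\pi\mathfrak d$ whenever $i+t$ is even. The same argument from the other end of the spine gives this whenever $i+t$ is odd. Hence $\mathfrak d=\pi\mathfrak d$, so $\mathfrak d=0$, and every row of $y$ has period two.

This is impossible. If $Y_i$ is the product of two consecutive entries in row $i$ of $y$, then \eqref{eq:y} gives $Y_i^2>\prod_{j\sim i}Y_j$ for every vertex $i$ of $\widetilde D_n$. Multiply these inequalities together, squaring those on the spine. The two sides of the result are identical, a contradiction.

\subsection{A tree for which surjectivity fails}

Let $P(s)=(1+s)^4(1+2s)^4$. Call a pair $(s,s')$ of positive even integers \emph{good} if $b=2ss'-1$ divides $P(s)$. This condition is symmetric in $s$ and $s'$, because $2s$ is invertible modulo $b$ and
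\[
2s^2(1+s')(1+2s')\equiv(1+2s)(1+s)\pmod b.
\]
Given a good pair, let $b'=P(s')/b$ and $s''=(1+b')/(2s')$. With $u=s'(3+2s')$, which is even, we have $P(s')=(1+u)^4$ and
\[
s''=b's-\frac{P(s')-1}{2s'}=b's-(3+2s')\bigl(2+3u+2u^2+\half u^3\bigr).
\]
Hence $s''$ is an even integer, and $(s',s'')$ is good.

The pair $(2,4)$ is good, so it extends in both directions to a sequence of positive integers $\dots,844,2,4,34172,\dots$, say $s_t$, such that the numbers $b_t=2s_ts_{t+1}-1$ satisfy $b_{t-1}b_t=P(s_t)$. On the star with eight leaves, put $b_t$ in the central row at time $t+\half$. In four of the leaf rows put $s_t$ at even times and $2s_t$ at odd times, and in the other four do the opposite. The result is a Y-frieze. It is not in the image of $p_\Gamma$, because all leaf rows of $p_\Gamma(x)$ equal the central row of $x$. This completes the proof of Theorem~\ref{thm:B}.

\section{Dissected polygons and the fibres in types $D$ and $E$}
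\label{sec:fibres}

By Theorem~\ref{thm:B}, counting the Y-friezes of these types amounts to counting friezes up to rescaling. The adjacency matrices of $E_6$ and $E_8$ are nonsingular, so \eqref{eq:rescale} has only the trivial solution and $p_\Gamma$ is bijective. It remains to consider $D_n$ and $E_7$.

\subsection{Type $D_n$}

We recall the classification of Fontaine and Plamondon \cite[Section~3]{FP}; see also \cite{BM}. The entries of a frieze of type $D_n$ are indexed by the tagged arcs of a once-punctured $n$-gon. Arcs to the puncture are called \emph{spokes}, and they can be plain or notched. They make up the two rows at the fork, with the tags alternating along each row.

The friezes correspond bijectively to the pairs $(T,d)$, where $T$ is an ideal triangulation with $m\geq1$ spokes and $d$ divides $m$. The spokes of $T$ have value $d$ when plain and $m/d$ when notched. The other arcs of $T$ have value $1$ (we ignore the loop that occurs when $m=1$), and no further arc has value $1$. The row at the end of the long branch is the \emph{quiddity} $\sigma$ of $T$, where $\sigma_i$ is the number of corners of triangles at the boundary vertex $i\in\Z/n\Z$.

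An \emph{$s$-angulation} of the punctured $n$-gon is a dissection into $s$-gons with the puncture as a vertex, in which a side of a face may be repeated. By Euler's formula it has $f=n/(s-2)$ faces and $f$ arcs. We count these by the method used in \cite{FP} for $s=3$.

\begin{lemma}\label{lem:count}
If $f=n/(s-2)$ is an integer, then there are $(s-2)\binom{n+f-m-1}{n-1}$ $s$-angulations with $m$ spokes, and $\binom{n+f-1}{n-1}$ in total.
\end{lemma}
\begin{proof}
The generating function $G$ of $s$-angulated polygons satisfies $G=1+zG^{s-1}$, and Lagrange inversion gives
\begin{equation}\label{eq:raney}
[z^g]\,G^k=\frac{k}{(s-1)g+k}\binom{(s-1)g+k}{g}.
\end{equation}
The $m$ faces at the puncture have $(s-2)m$ outer sides, each of which carries a possibly trivial $s$-angulated polygon. Marking one spoke and choosing its endpoint, we see that the required number is $\frac nm[z^{f-m}]G^{(s-2)m}$. This simplifies to the first formula, and summing over $1\leq m\leq f$ gives the second.
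\end{proof}

The next lemma is the punctured version of the multiflip theorem of \cite{SZ}, and we adapt the proof given there using the Farey graph. For polygons, the underlying relation between friezes and dissections appears in \cite{An}.

\begin{lemma}\label{lem:flip}
Distinct triangulations have distinct quiddities. Let $n$ be even, and let $\mathcal T_k$ be the set of triangulations for which $k$ divides $\sigma_i$ for all even $i$. Then $\mathcal T_k$ is empty for $k\geq5$. For $k=2,3$, it is in bijection with the set of $2k$-angulations. Each $2k$-angulation refines to two triangulations, with quiddities $\sigma$ and $\sigma'$, such that $\sigma_i=k\sigma_i'$ for even $i$ and $\sigma_i'=k\sigma_i$ for odd $i$.
\end{lemma}
\begin{proof}
Lift $T$ to the universal cover of the punctured polygon and develop it onto a union of triangles in the Farey tessellation. The boundary becomes a path of primitive vectors $w_i$ with $w_{i-1}+w_{i+1}=\sigma_iw_i$. The deck transformation becomes an element $g\in\mathrm{SL}_2(\Z)$ of infinite order with $gw_i=\pm w_{i+n}$. The quiddity determines this path up to $\mathrm{SL}_2(\Z)$, and so it determines $T$.

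There are $3n$ corners in all, so $\sum_i\sigma_i=3n-m<(5+1)n/2$. Hence $\mathcal T_k$ is empty for $k\geq5$.

Let $k\in\{2,3\}$ and $T\in\mathcal T_k$. Colour a Farey vertex black if it is congruent to $\pm w_1$ modulo $k$, and white otherwise. Then $w_i$ is black precisely for odd $i$, and $g$ preserves the colours. The vertices of a Farey triangle give three distinct points of $\mathbb P^1(\mathbb F_k)$. When $k=3$, the far vertex of each adjacent triangle gives the fourth point. It follows that the edges with a black endpoint cut the Farey tessellation into $2k$-gons with vertices of alternating colours, and the remaining edges join the white vertices within each $2k$-gon. Every boundary edge has a black endpoint, so $T$ refines a $2k$-angulation in this way.

Conversely, a $2k$-angulation is bipartite; colour it so that the odd boundary vertices are black. Joining the white vertices within each face multiplies the number of corners at each white vertex by $k$, and similarly for black. This gives $\sigma$ and $\sigma'$. We can recover the $2k$-angulation from the first triangulation by keeping the arcs with a black endpoint, since the puncture is black precisely when all its neighbours are white.
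\end{proof}

A Y-frieze of type $D_n$ has equal rows at the two fork leaves, by Theorem~\ref{thm:B}. It is therefore determined, through \eqref{eq:y}, by its row $\sigma_i\sigma_{i+1}-1$ at the end of the long branch. Thus $(T,d)$ and $(T',d')$ have the same image if and only if $\sigma_i'=\lambda^{(-1)^i}\sigma_i$ for some rational $\lambda$.

If $n$ is odd, then $\lambda=1$, and the Y-friezes correspond to the triangulations. If $n$ is even, then by Lemma~\ref{lem:flip} each class contains exactly one triangulation for which the even-indexed $\sigma_i$ have no common factor. These are the triangulations outside $\mathcal T_2\cup\mathcal T_3$, and $\mathcal T_2\cap\mathcal T_3=\mathcal T_6$ is empty. In both cases, Lemma~\ref{lem:count} with $s=3,4,6$ gives the formula for $D_n$ in Theorem~\ref{thm:C}.

\subsection{Type $E_7$}

Label $E_7$ so that $1,3,4,5,6,7$ is a path and $2$ is adjacent to $4$. In a rescaling we have $\lambda_2=\lambda_7=\lambda_5^{-1}=\lambda$, and the other $\lambda_i$ equal $1$. Suppose that two friezes are related by $\lambda=a/b$, in lowest terms. Of any two consecutive entries in row $2$, $5$, or $7$, one is divisible by $a$ and the other by $b$. Hence all entries in rows $2$, $5$, and $7$ of the Y-frieze are congruent to $-1$ modulo $ab$. But $y_5=x_4x_6=y_2y_7$, so $ab\leq2$. Therefore each fibre has at most two elements. We call a two-element fibre a \emph{pair}, and we must show that there are $4400-3945=455$ pairs.

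The entries of a frieze of Dynkin type are the values of the cluster variables. In type $E_7$, every row has period $10$, and the $70$ positions in a period correspond to the $70$ cluster variables. A \emph{one} of a frieze is a cluster variable with value $1$. We use the following known facts.
\begin{enumerate}[label=(F\arabic*),leftmargin=30pt]
\item The ones of a frieze are pairwise compatible. Restriction to the other cluster variables compatible with $x_i(t)$ is a bijection from the friezes of type $\Gamma$ with $x_i(t)=1$ to the friezes of type $\Gamma\setminus i$ \cite{GM}; see also \cite[Section~2.3]{Zh}.
\item A frieze of type $A_n$ has exactly $n$ ones \cite{CC}. A frieze of type $E_6$ has at least two \cite{BFGST,GM}, and a frieze of type $E_7$ has at least one \cite{GM,Zh}.
\end{enumerate}

\begin{lemma}\label{lem:common}
The two friezes $x$ and $x'$ in a pair have a common one.
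\end{lemma}
\begin{proof}
Suppose not. Then all their ones lie in rows $2$, $5$, and $7$. Let $q=x_7$, so that $x_5=q^-qq^+-q^--q^+$. If $x_5(t)=1$, then $x_5'(t)=2$, so $q(t)$ is even. If moreover $q(t)=2$, then $q(t\pm1)\geq2$, because row $6$ has no ones. Whether $q(t)=2$ or $q(t)\geq4$, the formula gives $x_5(t)\geq2$. Hence neither frieze has a one in row $5$.

Mark the positions in rows $2$ and $7$ at which $x$ or $x'$ has a one. In each row, the marks of $x$ and the marks of $x'$ have opposite parities. If two consecutive positions were marked, then the entries of $x$ there would be $1$ and $2$, and this would give a one in row $4$ or $6$. Each of the two rows therefore has at most five marks in a period.

Since $E_7\setminus2=A_6$ and $E_7\setminus7=E_6$, facts (F1) and (F2) show that each frieze has either seven ones or at least three ones in row $7$. They cannot both have seven, so we can assume that $x'$ has at least three ones in row $7$. These leave at most one position in row $7$ for a one of $x$. Then $x$ has seven ones, at least six of them in row $2$, which is impossible.
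\end{proof}

Common ones lie in the rows $i=1,3,4,6$. Fix a position in such a row. The restriction in (F1) is the frieze generated by the entries of $x$ at two consecutive half-integer steps through that position, with row $i$ omitted. Since $\lambda_i=1$, restriction commutes with rescaling. Thus the pairs with a common one at that position correspond to the friezes of type $\Gamma\setminus i$ that remain integral under the restricted rescaling with $\lambda=2$. We sort these pairs by their total number $e$ of common ones, including the fixed one.
\[
\begin{array}{c|c|ccc}
i&E_7\setminus i&e=4&e=2&e=1\\\hline
3&A_1\times A_5&24&0&0\\
4&A_2\times A_1\times A_3&15&0&0\\
6&D_5\times A_1&35&10&0\\
1&D_6&56&12&2
\end{array}
\]

For $i=3$ and $i=4$, the first factor is not rescaled. It has two friezes with one one, or five friezes with two ones, respectively. By Theorem~\ref{thm:A}, the rescaled factors $A_1$, $A_3$, and $A_5$ contribute the $1$, $3$, and $12$ quadrangulations of a square, a hexagon, and an octagon. The common ones in these factors are the $0$, $1$, and $2$ diagonals of the quadrangulation. This gives the first two lines.

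For $i=6$, the factor $A_1$ contributes one choice and no common ones. In $D_5$, only the two rows at the fork are rescaled, so the pairs are $\{(T,d),(T,2d)\}$ with $2d$ dividing $m$. Their common ones are the $5-m$ arcs of $T$ that are not spokes. By Lemma~\ref{lem:count}, there are $35$ triangulations with $m=2$, each giving one pair, and $5$ with $m=4$, each giving two.

For $i=1$, the fork rows of $D_6$ are $2$ and $3$. The quiddity is rescaled by $2$, and row $3$ is unchanged. By Lemma~\ref{lem:flip}, the two triangulations refine a quadrangulation $Q$ of the punctured hexagon. If $Q$ has $m$ spokes, then the triangulations have $m$ and $2m$ spokes. The spokes of $Q$ end at vertices of one parity, so with a suitable tag they all lie in row $3$. There they have the same value $d$ in both friezes, and $d$ divides $m$. Conversely, each divisor $d$ of $m$ gives two friezes with the same Y-frieze and a common entry in row $3$, so they are related by the required rescaling. Their common ones are the $3-m$ other arcs of $Q$, together with the $m$ spokes if $d=1$. By Lemma~\ref{lem:count} there are $42$, $12$, and $2$ quadrangulations with $m=1$, $2$, and $3$. The cases $d=1$, $d=2$, and $d=3$ give the last line.

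Each row has ten positions, and a pair with $e$ common ones is counted at $e$ positions. By Lemma~\ref{lem:common}, the number of pairs is
\[
10\left(\frac{24+15+35+56}{4}+\frac{10+12}{2}+2\right)=455,
\]
as required.

\section{Folded types}
\label{sec:fold}

The map $p_\Gamma$ commutes with diagram automorphisms. Since it is bijective in type $E_6$, it is bijective in type $F_4$, which therefore has $112$ Y-friezes.

\subsection{Types $B_n$ and $G_2$}

By Theorem~\ref{thm:B}, leaves with a common neighbour have equal rows in every Y-frieze of type $D$. Hence the Y-friezes of type $B_n$ are all those of type $D_{n+1}$, and the Y-friezes of type $G_2$ are all $21$ of type $D_4$. There are only $9$ friezes of type $G_2$ \cite{FP}, so $p_\Gamma$ is not surjective in that type.

The friezes of type $B_n$ are the pairs $(T,d)$ with $m=d^2$. For $n\geq4$, take a triangulation $T$ of the punctured $(n+1)$-gon with spokes at $0$ and $2$ only, and with $\sigma_1=\sigma_4=1$. No other triangulation gives the same Y-frieze, and $m=2$ is not a square. Hence $p_\Gamma$ is not surjective.

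For $B_3$, we must rescale a frieze of type $D_4$ so that two leaf rows agree. The three leaf rows are positive integer solutions of a single equation $zz^+=w$, and a rescaling can replace them by any three such solutions with the same product. For each prime, the possible valuations of $z(0)$ form an interval of integers, and these can be chosen independently for different primes. A sum of three integers from an interval can always be written as $a+b+b$ with $a$ and $b$ in the interval. Hence $p_\Gamma$ is surjective in type $B_3$.

\subsection{Type $C_n$}

The automorphism of $A_{2n-1}$ acts on the $(2n+2)$-gon as a half-turn. By Theorem~\ref{thm:A}, the Y-friezes of type $C_n$ correspond to the fibres that are invariant under the half-turn. There are $\binom{2n}n$ centrally symmetric triangulations \cite{FP}. Let $S$ be the number of centrally symmetric dissections into quadrilaterals or into hexagons.

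If $n$ is odd, then the half-turn preserves the parity of vertices, so both refinements of a symmetric dissection are symmetric. Then $p_\Gamma$ is surjective, and there are $\binom{2n}n-S$ Y-friezes. If $n$ is even, then the half-turn interchanges the two refinements. There are then $\binom{2n}n+S$ Y-friezes, and $S$ of them do not come from friezes of type $C_n$.

It remains to find $S$. For $s\in\{4,6\}$, an $s$-angulation has $f=2n/(s-2)$ faces, and this must be an integer. Let $g=\lfloor f/2\rfloor$. A symmetric $s$-angulation contains a diameter if $f$ is even and a central face if $f$ is odd. The number of them is accordingly
\[
(n+1)[z^g]\,G\qquad\text{or}\qquad \frac{2n+2}{s}[z^g]\,G^{s/2}.
\]
By \eqref{eq:raney}, both expressions equal $\binom{n+g}{n}$. Thus $S$ is $\binom{n+\lfloor n/2\rfloor}{n}$, with the additional term $\binom{n+\lfloor n/4\rfloor}{n}$ when $n$ is even. This completes the proof of Theorem~\ref{thm:C}.

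\end{document}
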